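\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fluid processes and the question whether\\ modulation increases the risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asmussen, Frey, Rolski and Schmidt showed in 1995 that Markov modulation
increases the ruin probability for every initial reserve, provided that the
environment is stochastically monotone. It was left open whether this proviso is
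needed. We show that the answer depends on the claims. If they are exponential
with a fixed mean, the inequality holds for every stationary ergodic arrival
intensity, Markovian or not. Equivalently, Ross's comparison of a Cox/M/1 queue
with the M/M/1 queue holds for the workload in the strong stochastic order. If
the claims are constant, or Erlang with three or more stages, the inequality
fails for some finite Markov chains.

We prove the positive result by replacing the risk process with a two-phase fluid
process, and by following the level curves of its exit probability. A fast
switching limit gives the same inequality for Markov-modulated Brownian motion
with constant variance.
\end{abstract}

\section{Introduction}

We aim to compare a risk process in a random environment with the compound
Poisson model obtained by averaging the environment out, and to do so for each
value of the initial reserve.

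The reserve at time $t$ is
\[
R(t)=u+ct-\sum_{k=1}^{N(t)}U_k ,
\]
where $c>0$ is the premium rate and $N$ is a Cox process. Its intensity
$\{\beta(t)\}$ is measurable, stationary and ergodic, with mean $\beta^*$. The
claims $U_k$ are positive, independent of each other and of $(N,\beta)$, and have
a common distribution $B$ with mean $\mu$. The load $\rho=\beta^*\mu/c$ is assumed
to be in $(0,1)$. We write $\psi(u)=\P[\inf_{t \geq 0} R(t)<0]$ for the ruin
probability, and $\psi^*(u)$ for the same probability when the intensity is
constant and equal to $\beta^*$. Modulation is said to \emph{increase the risk} if
\begin{equation}\label{e:order}
\psi(u)\geq\psi^*(u)\qquad\mbox{for all $u\geq0$.}
\end{equation}
By Loynes~\cite{loynes}, $\psi$ is also the tail of the stationary workload in a
single server queue driven by the time-reversed intensity, so that
\eqref{e:order} is a stochastic ordering of workloads.

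Integrated versions of \eqref{e:order} are well understood. Ross~\cite{ross}
conjectured that Poisson arrivals give the smallest mean delay, and
Rolski~\cite{rolski} proved it. The comparison extends to the increasing convex
order, that is, $\int_u^\infty\psi\geq\int_u^\infty\psi^*$ for all $u$
\cite{rolski,afrs}. Such results rest on the convexity of the workload as a
function of the input. The indicator of ruin is not convex, and they do not give
\eqref{e:order}. A second conjecture of Ross concerns the effect of the speed of
the environment on the mean workload. It is studied in B\"auerle and
Rolski~\cite{br} and Leskel\"a~\cite{leskela}, and was recently disproved by
Shmalo~\cite{shmalo}; we do not deal with it here.

The closest result to ours is in Asmussen, Frey, Rolski and Schmidt~\cite{afrs}.
There, the environment is a finite Markov chain in its stationary regime, and in
state $i$ claims arrive at rate $\beta_i$ and have distribution $B_i$. The
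inequality \eqref{e:order} is proved under three conditions:
\begin{enumerate}
\item[(i)] the rates $\beta_i$ are nondecreasing in $i$;
\item[(ii)] the distributions $B_i$ are stochastically nondecreasing in $i$;
\item[(iii)] the Markov chain is stochastically monotone.
\end{enumerate}
The first two merely say that the states are ranked by risk. If $B_i=B$ for all
$i$, they hold once the states are suitably numbered. The third is a real
restriction on the dynamics, and the question whether it is essential is left open
in Asmussen and Albrecher~\cite[Section~VII.4]{aa}.

We settle this question. Theorem~\ref{t:main} states that \eqref{e:order} holds
for exponential claims with no condition at all on the stationary ergodic
intensity. Theorem~\ref{t:counter} states that, in general, (i) and (ii) do not
imply \eqref{e:order}, even if the claim distribution is the same in all states.

Our tool is the two-phase fluid process which Ramaswami~\cite{ram} and Latouche
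and Nguyen~\cite{ln} use to approximate Brownian motion and Markov-modulated
Brownian motion. Their idea is to work with piecewise linear paths, which satisfy
first-order equations, and to take the fast switching limit only at the end.
Unfolding exponential jumps into linear segments is a classical device as well
(Asmussen~\cite{asmussen}). Our variation is to leave the fluid process
unmodulated and to put the whole environment in the shape of a boundary. The level
curves of the exit probability are then boundaries of the same kind, and this
allows us to compare them with each other.

We construct the fluid process in Section~\ref{s:fluid}, and we show in
Section~\ref{s:level} that the ruin probability with zero reserve becomes less
variable as one moves to deeper level curves. The main theorem follows in
Section~\ref{s:ruin}. We pass to the Brownian limit in Section~\ref{s:mmbm}, and we
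give the counterexamples in Section~\ref{s:other}.

\section{A fluid process with a curved boundary}\label{s:fluid}

In Sections \ref{s:fluid} to \ref{s:ruin} the claims are exponential, and we choose
the units of time and money so that $c=\mu=1$. Then $\rho=\beta^*$ and
\[
\psi^*(u)=\rho\,e^{-(1-\rho)u}.
\]
We begin with a special class of intensities.

\begin{ass}\label{a:periodic}
The function $\beta$ is deterministic, continuous and strictly positive. It is
periodic with period $T$, and $\int_0^T\beta(t)\ud t=\rho T$ with $\rho<1$.
\end{ass}

We denote by $\psi(t,u)$ the probability of ruin if the reserve is $u$ at time
$t$. We define $\Lambda(t)=\int_0^t\beta(v)\ud v$, and we write $\tau$ for the
inverse function of $\Lambda$.

Let $\{\varphi(v)\}$ be a Markov chain on $\{1,2\}$ which changes phase at rate 1.
A point $(S(v),Z(v))$ moves in the plane at unit speed: to the right in phase 1,
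and upward in phase 2. The difference $S-Z$ is the fluid process with rates $\pm1$
which is the building block in \cite{ram,ln}. Define the region
\[
\DD=\{(s,z):z\leq\tau(s)\}.
\]
For $(s,z)$ in $\DD$, let $g(s,z)$ and $f(s,z)$ be the probabilities of ever leaving
$\DD$, starting from $(s,z)$ in phase 1 and in phase 2, respectively. As $\tau$ is
increasing, an exit is possible in phase 2 only, and $f=1$ on the boundary.

We read the sojourns in phase 1 as the intervals between claims, measured with the
clock $\Lambda$, and the sojourns in phase 2 as the claims. If the process starts
from $(\Lambda(t),t-u)$ in phase 1, the value of $\tau(S)-Z$ at the end of the $k$th
sojourn in phase 2 is the reserve just after the $k$th claim. Therefore,
\begin{equation}\label{e:embed}
\psi(t,u)=g(\Lambda(t),t-u).
\end{equation}

\begin{lem}\label{l:pde}
The functions $f$ and $g$ are invariant under the translation by $(\rho T,T)$. They
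are continuously differentiable on $\DD$, with
\begin{equation}\label{e:pde}
\partial_z f=f-g,\qquad \partial_s g=g-f .
\end{equation}
Furthermore, $0<g<f$ and $\partial_s f<0$, and $f(s,\tau(s)-u)$ tends to $0$ as
$u\to\infty$, uniformly in $s$.
\end{lem}

\begin{proof}
The invariance is that of $\DD$. Moving the starting point to the right moves the
whole path to the right, so $f$ is nonincreasing in $s$; it is clearly positive.

There is a constant $K$ such that $|\tau(s)-s/\rho|\leq K$ for all $s$. An exit from
the starting point $(s,\tau(s)-u)$ thus requires that
\[
\sup_{v\geq0}\,\{Z(v)-Z(0)-(S(v)-S(0))/\rho\}\geq u-2K .
\]
The supremum is finite with probability one, because $\rho<1$ and each phase takes
half of the time in the long run. This proves the last claim.

Conditioning on the first change of phase, we obtain
\begin{align}
f(s,z)&=e^{z-\tau(s)}+\int_z^{\tau(s)}e^{z-x}g(s,x)\ud x, \label{e:f}\\
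g(s,z)&=\int_s^\infty e^{s-x}f(x,z)\ud x. \label{e:g}
\end{align}
Since $f(\cdot,z)$ is positive, nonincreasing and tends to zero, \eqref{e:g} shows
that $0<g<f$.

By \eqref{e:f}, $f$ is Lipschitz in $z$, and by \eqref{e:g}, $g$ is Lipschitz in $s$.
We substitute this back and find that both functions are Lipschitz in both
variables. We may then differentiate, which gives \eqref{e:pde} and
\begin{align*}
\partial_z g(s,z)&=\int_s^\infty e^{s-x}(f-g)(x,z)\ud x,\\
\partial_s f(s,z)&=-\tau'(s)\,e^{z-\tau(s)}\{1-g(s,\tau(s))\}
   -\int_z^{\tau(s)}e^{z-x}(f-g)(s,x)\ud x .
\end{align*}
All four derivatives are continuous, and the last one is negative.
\end{proof}

\begin{cor}\label{c:flux}
For $u\geq0$,
\begin{equation}\label{e:flux}
\int_0^T\psi(t,u)\ud t=\int_0^{\rho T}f(s,\tau(s)-u)\ud s .
\end{equation}
In particular, $\int_0^T\psi(t,0)\ud t=\rho T$.
\end{cor}

\begin{proof}
By \eqref{e:pde}, $\partial_s g+\partial_z f=0$, so that the periodic differential
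form $g\ud z-f\ud s$ is closed. Its integral over one period of the curve
$z=\tau(s)-u$ does not depend on $u$, by Green's formula. That integral tends to
zero as $u\to\infty$, and so it is equal to zero. With \eqref{e:embed}, this is
\eqref{e:flux}.
\end{proof}

\section{Level curves}\label{s:level}

The first lemma is the heart of the matter. It says that the ruin probability with
zero reserve is a smoothed version of the intensity. The proof is an argument on
positive parts, of the type familiar in the theory of order-preserving
conservation laws (Crandall and Tartar~\cite{ct}).

\begin{lem}\label{l:key}
Let $r(t)=\psi(t,0)$. Under Assumption~\ref{a:periodic},
\begin{equation}\label{e:key}
\int_0^T\ind{r(t)>k}\,\{\beta(t)-r(t)\}\ud t\geq0\qquad\mbox{for $0\leq k<1$.}
\end{equation}
\end{lem}

\begin{proof}
Let $N'$ be a Poisson process with rate 1, independent of $N$, and define
\[
G_j(t)=\P\Bigl[\,\sup_{v\geq t}\,\{N(t,v]-N'(t,v]\}\geq j\Bigr],\qquad j\geq0 .
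\]
We may take the claims after time $t$ to be the successive gaps of $N'$. Ruin with
zero reserve then occurs if and only if, for some $n$, the $n$th point of $N$ after
$t$ precedes the $n$th point of $N'$. Thus, $G_1=r$. Also, $G_0=1$, and
$G_j\to0$ as $j\to\infty$ because $\rho<1$. The functions $G_j$ are periodic and
satisfy the backward equations
\[
-G_j'=\beta\,(G_{j-1}-G_j)+G_{j+1}-G_j,\qquad j\geq1 .
\]

Define $F_j=G_{j+1}-kG_j$. For $j\geq1$, the functions $F_j$ satisfy the same
equations. Multiplying by $\ind{F_j>0}$, we find that their positive parts are such
that, almost everywhere,
\begin{equation}\label{e:Fj}
-(F_j^+)'\leq\beta\,(F_{j-1}^+-F_j^+)+F_{j+1}^+-F_j^+,\qquad j\geq1 .
\end{equation}
For $j=0$, we have $F_0=r-k$ and $G_2=F_1+kr$, so that
\begin{equation}\label{e:F0}
-(F_0^+)'\leq\ind{r>k}\{\beta(1-r)-(1-k)r\}+F_1^+ .
\end{equation}
We add \eqref{e:F0} to the inequalities \eqref{e:Fj} for $j=1,\ldots,n$. The sum
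telescopes and, since $\beta F_0^+=\ind{r>k}\,\beta(r-k)$, we obtain
\[
-\Bigl(\sum_{j=0}^nF_j^+\Bigr)'\leq(1-k)\,\ind{r>k}\,(\beta-r)+F_{n+1}^+ .
\]
The left-hand side integrates to zero over one period, and
$F_{n+1}^+\leq G_{n+2}$. We conclude by letting $n$ tend to infinity.
\end{proof}

We now turn to the level sets of $f$. By Lemma~\ref{l:pde}, $f$ decreases from 1 to
0, with a nonzero derivative, as one moves away from the boundary either to the
right or downward. Hence, for each $y\geq0$, the set $\{f=e^{-y}\}$ is the graph
$s=\Lambda_y(z)$ of an increasing function, with inverse $\tau_y$, and
$\Lambda_0=\Lambda$. By the implicit function theorem, $\Lambda_y(z)$ is continuously
differentiable in $(y,z)$, and
\begin{equation}\label{e:implicit}
\partial_y\Lambda_y=-\frac{f}{\partial_s f},\qquad
\beta_y:=\partial_z\Lambda_y=-\frac{\partial_z f}{\partial_s f},
\end{equation}
the right-hand sides being evaluated at $(\Lambda_y(z),z)$. Moreover,
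$\Lambda_y(z+T)=\Lambda_y(z)+\rho T$. In consequence, \emph{each function $\beta_y$
satisfies Assumption~\ref{a:periodic}, with the same $T$ and the same $\rho$.}
We define
\[
r_y(z)=\frac{g}{f}(\Lambda_y(z),z)=e^{y}\,g(\Lambda_y(z),z),
\]
and we note that $0<r_y<1$.

\begin{lem}\label{l:level}
For the intensity $\beta_y$, the probability of ruin starting at time $z$ with zero
reserve is $r_y(z)$. Furthermore,
\begin{equation}\label{e:flow}
\partial_y r_y=r_y-\beta_y .
\end{equation}
\end{lem}

\begin{proof}
Start the fluid process from $(\Lambda_y(z),z)$ in phase 1. In order to leave $\DD$,
it must first leave the region $\{f\leq e^{-y}\}$. It can only do so in phase 2 and
at a point where $f=e^{-y}$. By the strong Markov property, $g(\Lambda_y(z),z)$ is
$e^{-y}$ times the probability of leaving that region. Up to a horizontal
translation, the region is the one associated with $\beta_y$ as $\DD$ is with
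$\beta$, and the first claim follows from \eqref{e:embed}.

Next, by \eqref{e:implicit} and \eqref{e:pde},
\[
\partial_y r_y=r_y+e^y\,\partial_s g\;\partial_y\Lambda_y
 =r_y-\frac{\partial_s g}{\partial_s f}
 =r_y+\frac{\partial_z f}{\partial_s f}=r_y-\beta_y . \qedhere
\]
\end{proof}

There are two natural ways to choose a point at random on a level curve: uniformly
in $z$, or uniformly in $s$. Let $\zeta$ be uniform on $[0,T]$, let $\xi$ be uniform
on $[0,\rho T]$, and define
\begin{equation}\label{e:speeds}
\eta_y=1-r_y(\zeta),\qquad h_y=1-r_y(\tau_y(\xi)).
\end{equation}

\begin{prop}\label{p:orders}
The random variables \eqref{e:speeds} have the following properties:
\begin{enumerate}
\item[(a)] $\E[\eta_y]=1-\rho$ for all $y$;
\item[(b)] $\eta_y$ is nonincreasing in $y$ for the convex order;
\item[(c)] $h_y$ is stochastically smaller than $\eta_y$ for all $y$.
\end{enumerate}
\end{prop}

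\begin{proof}
By Lemma~\ref{l:level}, we may apply Corollary~\ref{c:flux} and Lemma~\ref{l:key} to
the pair $(\beta_y,r_y)$. The corollary gives (a).

Take $0\leq k<1$ and $y_1<y_2$. By \eqref{e:flow} and \eqref{e:key},
\[
\int_0^T(r_{y_2}-k)^+\ud z-\int_0^T(r_{y_1}-k)^+\ud z
=\int_{y_1}^{y_2}\!\!\int_0^T\ind{r_y>k}(r_y-\beta_y)\ud z\ud y\leq0 .
\]
As the means are equal and $0<r_y<1$, this shows that $r_y(\zeta)$ is nonincreasing
for the convex order, and (b) follows.

Finally, $\tau_y(\xi)$ has the density $\beta_y/(\rho T)$, modulo $T$. Thus,
\[
\P[r_y(\tau_y(\xi))>k]=\frac1{\rho T}\int_0^T\ind{r_y>k}\,\beta_y\ud z
\geq\frac1{\rho T}\int_0^T\ind{r_y>k}\,r_y\ud z
\geq\P[r_y(\zeta)>k].
\]
The first inequality is \eqref{e:key}. The second one holds because the average of
$r_y$ over the set where it exceeds $k$ is at least its overall average $\rho$. This
proves (c).
\end{proof}

\section{Ruin probability}\label{s:ruin}

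It remains to convert information about level curves into information about a fixed
initial reserve. Think of a traveller whose speed at position $y$ is $h_y$. The next
lemma bounds the mean distance covered in $u$ units of time, whatever the dependence
between the speeds at different positions. Its proof has nothing to do with fluid
processes and is given in the Appendix.

\begin{lem}\label{l:travel}
Let $h_y$ and $\eta_y$, $y\geq0$, be random variables with values in $(0,1]$, the
process $\{h_y\}$ being measurable. Assume that $\E[\eta_y]=m$ for all $y$, that
$\eta_y$ is nonincreasing in $y$ for the convex order, and that $h_y$ is
stochastically smaller than $\eta_y$. If $Y$ is a nonnegative random variable such
that
\[
\int_0^Y\frac{\ud y}{h_y}\leq u\qquad\mbox{with probability one,}
\]
then $\E[Y]\leq mu$.
\end{lem}

\begin{prop}\label{p:periodic}
Under Assumption~\ref{a:periodic},
\begin{equation}\label{e:periodic}
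\frac1T\int_0^T\psi(t,u)\ud t\geq\rho\,e^{-(1-\rho)u}\qquad\mbox{for all $u\geq0$.}
\end{equation}
\end{prop}

\begin{proof}
Define $Y=-\log f(\xi,\tau(\xi)-u)$, so that $\tau_Y(\xi)=\tau(\xi)-u$. By
\eqref{e:pde}, $\partial_z\log f=1-g/f$. Differentiating the relation
$\log f(\xi,\tau_y(\xi))=-y$, we find that $\partial_y\tau_y(\xi)=-1/h_y$, and so
\[
u=\tau_0(\xi)-\tau_Y(\xi)=\int_0^Y\frac{\ud y}{h_y}.
\]
Proposition~\ref{p:orders} and Lemma~\ref{l:travel} give $\E[Y]\leq(1-\rho)u$. By
\eqref{e:flux} and Jensen's inequality,
\[
\frac1T\int_0^T\psi(t,u)\ud t=\rho\,\E[e^{-Y}]\geq\rho\,e^{-(1-\rho)u}. \qedhere
\]
\end{proof}

We state the main result with the original units.

\begin{thm}\label{t:main}
If the claims are exponential with mean $\mu$ then, for every stationary ergodic
intensity such that $\rho=\beta^*\mu/c$ is in $(0,1)$,
\[
\psi(u)\geq\psi^*(u)=\rho\,e^{-(1-\rho)u/\mu}\qquad\mbox{for all $u\geq0$.}
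\]
\end{thm}

\begin{proof}
We take $c=\mu=1$ and we fix $u$. Let $C$ be a compound Poisson process with rate 1
and exponential jumps with mean 1. For a deterministic, locally integrable intensity
$\beta$ with integral $\Lambda$, the probability of ruin from time $t$ is
\[
\psi_\beta(t,u)=\P\Bigl[\,\sup_{v\geq t}\,\{C(\Lambda(v)-\Lambda(t))-(v-t)\}>u\Bigr].
\]
We relax Assumption~\ref{a:periodic} in two steps.

\medskip\noindent\emph{Step 1: periodic intensities.}
Let $\beta$ be nonnegative, locally integrable and periodic, with average $\rho$ in
$(0,1)$. Choose $\beta^{(n)}$ which satisfies Assumption~\ref{a:periodic} with the
same period and the same average, and such that
$\int_0^T|\beta^{(n)}-\beta|\leq1/n$. Over any interval, the integral of
$\beta^{(n)}$ exceeds that of $\beta$ by at most $1/n$. With probability at least
$1-1/n$, the process $C$ has no jump in $[0,1/n]$, and conditionally on this event
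$C(1/n+\cdot)$ is distributed like $C$. Therefore,
$\psi_{\beta^{(n)}}\leq\psi_\beta+1/n$, and \eqref{e:periodic} holds for $\beta$.

\medskip\noindent\emph{Step 2: stationary intensities.}
By the ergodic theorem, we may fix a sample path $\beta$ such that
\[
\rho_T:=\frac{\Lambda(T)}T\to\rho\qquad\mbox{and}\qquad
\frac1T\int_0^T\psi_\beta(t,u)\ud t\to\psi(u)
\]
as $T\to\infty$. Denote by $\beta^T$ the periodic function which agrees with $\beta$
on $[0,T)$. Take $\rho'$ in $(\rho,1)$, and $K$ such that $\Lambda(v)\leq K+\rho'v$
for all $v\geq0$. For $T$ large enough, $0<\rho_T\leq\rho'$, and the same bound holds
for the integral of $\beta^T$ over $[0,v]$.

Consider the risk process with intensity $\beta^T$, started at time $aT$ with
$0<a<1$. The probability of ruin before time $T$ is at most $\psi_\beta(aT,u)$. The
reserve at time $T$ is distributed like
\[
u+(1-a)T-C(\Lambda(T)-\Lambda(aT)),
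\]
and it tends to infinity in probability as $T\to\infty$. Its largest subsequent
decrease is stochastically smaller than $\sup_{v\geq0}\{C(K+\rho'v)-v\}$, a finite
random variable which does not depend on $T$. Thus, the probability that ruin occurs
after $T$ tends to zero for each $a$. We integrate over $a$ and obtain, by bounded
convergence and Step 1,
\[
\psi(u)\geq\limsup_{T\to\infty}\frac1T\int_0^T\psi_{\beta^T}(t,u)\ud t
\geq\lim_{T\to\infty}\rho_T\,e^{-(1-\rho_T)u}=\psi^*(u). \qedhere
\]
\end{proof}

The time reversal of a stationary ergodic process is stationary and ergodic, and so
Loynes' representation gives the following result.

\begin{cor}
The stationary workload of a stable single server queue with exponential service
times and Cox arrivals, directed by a stationary ergodic intensity, is
stochastically larger than that of the M/M/1 queue with the same mean arrival
rate. \qed
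\end{cor}

\section{Markov-modulated Brownian motion}\label{s:mmbm}

The bound in Theorem~\ref{t:main} does not deteriorate when the changes of phase are
accelerated. As in \cite{ln}, we may therefore transfer it to the Brownian limit.

\begin{thm}\label{t:mmbm}
Let $X(t)=\int_0^td(v)\ud v+\sigma W(t)$, where $\sigma>0$, the process $\{d(t)\}$ is
bounded, stationary and ergodic with mean $m>0$, and $W$ is an independent standard
Brownian motion. For all $u\geq0$,
\[
\P\Bigl[\,\inf_{t\geq0}X(t)<-u\Bigr]\geq e^{-2mu/\sigma^2}.
\]
\end{thm}

\begin{proof}
For $\varepsilon$ small, consider the risk process with exponential claims of mean
$\varepsilon$, premium rate $c=\sigma^2/(2\varepsilon)$ and intensity
$(c-d(t))/\varepsilon$. Its load is $1-2m\varepsilon/\sigma^2$. Write
$X_\varepsilon(t)=R(t)-R(0)$. By Theorem~\ref{t:main},
\begin{equation}\label{e:eps}
\P\Bigl[\,\inf_{t\geq0}X_\varepsilon(t)<-u\Bigr]
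\geq(1-2m\varepsilon/\sigma^2)\,e^{-2mu/\sigma^2}.
\end{equation}

We condition on a path of $d$ with time average $m$. The process
$M_\varepsilon(t)=X_\varepsilon(t)-\int_0^td(v)\ud v$ is a time-changed compensated
compound Poisson process, with variance $\sigma^2t-2\varepsilon\int_0^td(v)\ud v$. By
Donsker's theorem, it converges weakly to $\sigma W$ on compact intervals as
$\varepsilon\to0$. For $\varepsilon$ small the variance is at most $2\sigma^2t$, and
Kolmogorov's inequality on the intervals $[2^jt_0,2^{j+1}t_0]$ gives
\[
\P\Bigl[\,\sup_{t\geq t_0}|M_\varepsilon(t)|/t>m/2\Bigr]\leq\frac{32\,\sigma^2}{m^2t_0}.
\]
The same bound holds for $\sigma W$. As $\int_0^td(v)\ud v\geq mt/2$ for large $t$,
the infima of $X_\varepsilon$ and of $X$ are equal to their infima over $[0,t_0]$ with
a probability which tends to one as $t_0\to\infty$, uniformly in $\varepsilon$. Hence,
$\inf X_\varepsilon$ converges in distribution to $\inf X$, conditionally on $d$, and
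so unconditionally as well.

It results from \eqref{e:eps} that $\P[\inf X\leq-u']\geq e^{-2mu'/\sigma^2}$ for all
$u'>u$, and we let $u'$ decrease to $u$.
\end{proof}

\begin{rem}
Take a Markov-modulated Brownian motion with an arbitrary irreducible generator, a
negative mean drift $-m$, and the same variance $\sigma^2$ in all phases. Apply
Theorem~\ref{t:mmbm} with the time-reversed phase process and the opposite drifts.
It follows that the stationary level of the process reflected at zero, whose
distribution is given in matrix-exponential form in \cite{asmussen,ln}, is
stochastically larger than an exponential random variable with mean $\sigma^2/(2m)$.
\end{rem}

\section{Other claim size distributions}\label{s:other}

We show here that condition (iii) cannot be dropped in general. Cyclic chains in
light traffic are used by Shmalo~\cite{shmalo} against Ross's second conjecture, and
we borrow this device. The quantity to which we apply it is the slope of $\psi$ at
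the origin. We take $c=1$, we write $\bar B=1-B$, and $U$ denotes a claim.

\begin{thm}\label{t:counter}
Assume that $\E[\sin(\omega U)]<0$ for some $\omega>0$. There exist a finite
irreducible Markov chain and positive arrival rates, with $\rho<1$, such that
$\psi(u)<\psi^*(u)$ for all sufficiently small $u>0$. The claim distribution is $B$
in every state, so that conditions (i) and (ii) are satisfied.
\end{thm}

\begin{proof}
Let $\{J(t)\}$ be an irreducible chain with generator $(q_{ij})$ and stationary
distribution $\pi$, and let $\psi_i$ be the ruin probability given that $J(0)=i$. We
proceed in three steps.

First, we start with zero reserve and condition on what happens in $[0,u]$. A claim
in this interval causes ruin with a probability which tends to 1 as $u\to0$, so that
\[
\psi_i(0)=\beta_iu+(1-\beta_iu)\,\psi_i(u)+u\sum_jq_{ij}\psi_j(u)+o(u).
\]
We multiply by $\pi_i$ and sum. We also use the fact that $\psi(0)=\rho$, since this
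is the probability that the dual queue is busy. We obtain
\[
\psi(u)=\rho-u\sum_i\pi_i\beta_i\{1-\psi_i(0)\}+o(u).
\]
In the same way, $\psi^*(u)=\rho-u\beta^*(1-\rho)+o(u)$, and therefore
\begin{equation}\label{e:slope}
\psi(u)-\psi^*(u)=u\,\Cov\bigl(\beta_{J(0)},\psi_{J(0)}(0)\bigr)+o(u).
\end{equation}

Next, we take $\beta_i=\varepsilon b_i$ with $1\leq b_i\leq3$, and
$\hat\rho=3\varepsilon\mu<1$. The claims may be obtained by thinning a marked Poisson
process with rate $3\varepsilon$. Say that a claim is \emph{large} if it exceeds its
own arrival time. With zero initial reserve, one large claim is enough to cause ruin.
Given the environment, the number of large claims is Poisson with mean
\[
\varepsilon\int_0^\infty b_{J(t)}\bar B(t)\ud t\leq\hat\rho .
\]
Let $\delta$ be the probability that the other claims of the process before thinning
cause ruin by themselves. They are independent of the large ones, and the survival
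probability before thinning is $1-\hat\rho$. Thus,
$1-\hat\rho=e^{-\hat\rho}(1-\delta)$, and $\delta=O(\varepsilon^2)$. It follows that
\[
\psi_i(0)=\varepsilon\int_0^\infty\E[b_{J(t)}\mid J(0)=i]\,\bar B(t)\ud t
+O(\varepsilon^2).
\]
The covariance in \eqref{e:slope} is then $\varepsilon^2I+O(\varepsilon^3)$, where
\[
I=\int_0^\infty\Cov(b_{J(0)},b_{J(t)})\,\bar B(t)\ud t .
\]

Finally, we let $J$ move from $j$ to $j+1$, modulo $n\geq3$, at the rate
$\omega/\sin(2\pi/n)$, and we set $b_j=2+\cos(2\pi j/n)$. The vector with components
$e^{2\pi\mathrm{i}j/n}$ is an eigenvector of the generator for the eigenvalue
$\omega(\mathrm{i}-\tan(\pi/n))$, so that
\begin{equation}\label{e:I}
I=\frac12\int_0^\infty e^{-\omega t\tan(\pi/n)}\cos(\omega t)\,\bar B(t)\ud t .
\end{equation}
By dominated convergence, $I$ tends to $\E[\sin(\omega U)]/(2\omega)<0$ as
$n\to\infty$. We fix $n$ such that $I<0$, then $\varepsilon$ such that the covariance
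in \eqref{e:slope} is negative, and we number the states by nondecreasing arrival
rates.
\end{proof}

\begin{rem}
For claims equal to 1, take $\omega=3\pi/2$ and $n=12$. With
$\gamma=\tan(\pi/12)=2-\sqrt3$, the integral \eqref{e:I} has the sign of
$\gamma-e^{-3\pi\gamma/2}$. This is negative, since $\gamma<0.27$ and
$e^{-3\pi\gamma/2}>0.28$, so that twelve states suffice.

For the Erlang distribution with $k$ stages of mean 1,
\[
\E[\sin(\omega U)]=(1+\omega^2)^{-k/2}\sin(k\arctan\omega),
\]
and Theorem~\ref{t:counter} applies as soon as $k\geq3$. It also applies to any
mixture of an exponential distribution and a point mass, however small the positive
weight of the latter. The conclusion of Theorem~\ref{t:main} is thus lost under
arbitrarily small perturbations of $B$ in total variation.

We do not determine all the distributions $B$ for which \eqref{e:order} holds in
every environment. In particular, mixtures of exponential distributions are covered
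by neither theorem.
\end{rem}

\appendix
\section{Proof of Lemma \ref{l:travel}}

Denote by $q_y$ the nonincreasing rearrangement of $\eta_y$, that is, the
nonincreasing function on $(0,1)$ which has the distribution of $\eta_y$ under the
Lebesgue measure. Define $Q_y(x)=\int_0^xq_y$. The function $Q_y$ is concave, and
$Q_y(x)\leq\min(x,m)$. The assumption on the convex order is equivalent to the
property that $Q_y(x)$ is nonincreasing in $y$ for each $x$ (M\"uller and
Stoyan~\cite[Chapter~1]{ms}).

Let $p(y)=\P[Y>y]$, and let $\Theta$ be the smallest concave function on $[0,1]$ whose
graph lies above the points
\begin{equation}\label{e:points}
(0,0),\qquad(1,m),\qquad\bigl(p(y),\,Q_y(p(y))\bigr)\quad\mbox{for $y\geq0$.}
\end{equation}
We have $mx\leq\Theta(x)\leq\min(x,m)$. Hence, $\Theta$ is continuous and
nondecreasing, and its right derivative $\theta$ is nonnegative and nonincreasing,
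with $\int_0^1\theta=m$. We use $\theta$ as a weight, and the next result is the
property for which it has been chosen.

\begin{prop}\label{p:weight}
For every $y\geq0$,
\[
\int_0^{p(y)}\frac{\theta(x)}{q_y(x)}\ud x\geq p(y).
\]
\end{prop}

\begin{proof}
Fix $y$ such that $p=p(y)>0$, and let $\Delta=\Theta(p)-Q_y(p)$, so that
$\Delta\geq0$. Define
\[
\widetilde\Theta=\min(\Theta,\,Q_y+\Delta)\ \mbox{ on $[0,p]$},\qquad
\widetilde\Theta=\Theta\ \mbox{ on $[p,1]$}.
\]
This function is concave on each of the two intervals. It is at most equal to
$\Theta$, with equality at $p$, so its left derivative at $p$ is at least that of
$\Theta$. Therefore, $\widetilde\Theta$ is concave on $[0,1]$.

Its graph lies above the points \eqref{e:points}. This is clear for the origin and for
the points with abscissa at least $p$. If $p(y')<p$, then $y'>y$, and so
$Q_{y'}\leq Q_y\leq Q_y+\Delta$.

By minimality, $\Theta\leq\widetilde\Theta$, that is, $\Theta-Q_y\leq\Delta$ on
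$[0,p]$. Equivalently,
\begin{equation}\label{e:tail}
\int_a^p\theta(x)\ud x\geq\int_a^pq_y(x)\ud x\qquad\mbox{for $0\leq a\leq p$.}
\end{equation}
Since $1/q_y$ is nondecreasing, the set $A_v=\{x\in(0,p):1/q_y(x)>v\}$ is either empty
or an interval with right endpoint $p$. By Tonelli's theorem and \eqref{e:tail},
\[
\int_0^p\frac{\theta}{q_y}\ud x=\int_0^\infty\!\!\int_{A_v}\theta\ud x\ud v
\geq\int_0^\infty\!\!\int_{A_v}q_y\ud x\ud v=p . \qedhere
\]
\end{proof}

We may now complete the proof of the lemma. Enlarging the probability space if
necessary, we take a random variable $V$, uniform on $(0,1)$, such that
$\{Y>y\}=\{V<p(y)\}$ almost surely for each $y$.

The rearrangement inequality of Hardy and Littlewood~\cite[Chapter~10]{hlp} states
that the expected product of two nonnegative random variables with given
distributions is smallest when they are oppositely ordered. Here,
$\theta(V)\ind{V<p(y)}$ is a nonincreasing function of $V$. The nondecreasing
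rearrangement of $1/h_y$ is at least $1/q_y$, because $h_y$ is stochastically smaller
than $\eta_y$. With Proposition~\ref{p:weight}, this gives
\[
\E\Bigl[\frac{\theta(V)\,\ind{Y>y}}{h_y}\Bigr]
\geq\int_0^{p(y)}\frac{\theta(x)}{q_y(x)}\ud x\geq p(y).
\]
Integrating over $y$, we conclude that
\[
\E[Y]=\int_0^\infty p(y)\ud y
\leq\E\Bigl[\theta(V)\int_0^Y\frac{\ud y}{h_y}\Bigr]
\leq u\,\E[\theta(V)]=mu .
\]
\qed

\end{document}
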